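\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kc}{k(\varepsilon_A)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\HH}{H}
\newcommand{\detE}{\operatorname{det}_E}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
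\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Connected monodromy fields, periods and class fields]{Connected monodromy fields of abelian varieties,\\ periods and class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallese and Lombardo described the connected monodromy field of a CM abelian variety by means of periods. We extend their description to all abelian varieties over number fields, without assuming the Mumford--Tate conjecture, up to two error terms which vanish in the CM case and in many others. We also show that, apart from a twist by roots of unity, the periods contribute an explicit unramified class field of the reflex field. In the CM case we obtain an optimal bound for the degree over the endomorphism field, and we show that for simple varieties this degree can be almost exponential in the dimension.
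\end{abstract}

\maketitle

\section{Introduction}
Consider a non-zero abelian variety $A$ over a number field $k\subseteq\Qb\subseteq\C$, and write
\[
\rho_\ell\colon \Gal(\Qb/k)\to\GL(V_\ell)
\]
for the Galois action on its rational Tate module. The Zariski closure $\G_\ell$ of the image is the \emph{$\ell$-adic monodromy group}. Its group of components is the Galois group of a finite extension $\kc/k$, the \emph{connected monodromy field}, which does not depend on $\ell$ \cite{SerreRibet}.

This field contains the field of definition $K=k(\End A)$ of the endomorphisms \cite{SZ1}. Silverberg and Zarhin showed by twisting that it can be larger \cite{SZ2}. It has been determined for Fermat Jacobians \cite{GGL} and for some Jacobians with definite quaternionic multiplication \cite{CLV}. For $A$ with complex multiplication, Gallese and Lombardo proved that $\kc/K$ is abelian and is cut out by conditions of the form $\tau P_f=P_{\tau f}$, where the $P_f$ are algebraic monomials in the periods of $A$ \cite[Theorem 1.3]{GL}. Their proof uses the Mumford--Tate conjecture, which is known in the CM case.

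We strengthen this theorem in three ways. We give a version for every abelian variety, we identify the resulting extension by class field theory, and we determine how large it can be in the CM case.

\subsection*{Main result}
Extending scalars to $K$, applying an isogeny and discarding repeated factors do not change $\kc$. We therefore assume that $A=A_1\times\dots\times A_t$ over $K$, where the $A_i$ are simple and pairwise non-isogenous over $\Qb$, and we let $\G_\ell$ denote the monodromy group over $K$. Let $E=\prod E_i$ be the centre of $\End(A)\otimes\Q$ and let $F$ be the Galois closure of the compositum of the $E_i$. Set
\[
n_i=\frac{2\dim A_i}{[E_i:\Q]},\qquad n=\operatorname{lcm}(n_1,\dots,n_t),\qquad w=\#\mu(F),
\]
where $\mu(\cdot)$ is the group of roots of unity. Thus $A$ has complex multiplication exactly when $n=1$.

Let $\Sigma=\Hom(E,\Qb)$ and let $\Phi\in\Z^\Sigma$ record the multiplicity of each $\sigma$ in $\Lie A_{\Qb}$. We view $\Phi$ as a cocharacter of the torus $T_E=\operatorname{Res}_{E/\Q}\Gm$. Its field of definition is the \emph{reflex field} $E^*\subseteq K$. Let $X\subseteq\Z^\Sigma$ be the lattice of characters orthogonal to all Galois conjugates of $\Phi$.

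\begin{definition}\label{def:periods}
Choose an $E_i$-basis $(\lambda_{i,b})$ of $\HH_1(A_i(\C),\Q)$ and an $(E_i\otimes K)$-basis $(\omega_{i,a})$ of $\HH^1_{\mathrm{dR}}(A_i/K)$. For $\sigma\colon E_i\to\Qb$, let $\omega^\sigma_{i,a}$ be the component of $\omega_{i,a}$ in the $\sigma$-eigenspace. For $f\in X$ put
\[
\Omega_\sigma=\det\Big(\int_{\lambda_{i,b}}\omega^\sigma_{i,a}\Big)_{1\le a,b\le n_i},\qquad P_f=\prod_{\sigma\in\Sigma}\Omega_\sigma^{f_\sigma}.
\]
\end{definition}

When $n=1$, the lattice $X$ consists of the equations of the Mumford--Tate group $\MT(A)$. By the Riemann relations, the $P_f$ are then the periods of \cite{GL} up to Galois-equivariant algebraic factors.

Let $\D_\ell$ be the derived group of the identity component $\G_\ell^0$. We shall see that the finite group $C=T_E\cap\D_\ell$ is defined over $\Q$ and independent of $\ell$. The $E$-linear determinant $\detE$ induces an isogeny from $S=T_E/C$ to $T_E$, and we shall see that $\Phi$ lifts along it to a cocharacter $\tilde\Phi$ of $S$. In the CM case $(S,\tilde\Phi)=(T_E,\Phi)$.

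\begin{definition}\label{def:class}
Let $(S_\nu,\nu)$ be either $(S,\tilde\Phi)$ or $(T_E,\Phi)$. The \emph{reflex norm} $N_\nu\colon T_{E^*}\to S_\nu$ sends $x\in E^{*\times}$ to $\prod_{\tau\colon E^*\to\Qb}\tau(\nu(x))$. Let $T_\nu$ be its image and let $T_\nu^c$ be the maximal compact subgroup of $T_\nu(\A_f)$. Define $H_\nu/E^*$ to be the class field of the group of id\`eles $s$ such that $N_\nu(s_f)\in T_\nu(\Q)T_\nu^c$, and set
\[
\Theta_\nu=S_\nu(\Q)_{\mathrm{tors}}/T_\nu(\Q)_{\mathrm{tors}}.
\]
\end{definition}

The field $H_\nu$ lies in the Hilbert class field of $E^*$ and depends only on the geometric isogeny class of $A$. The field $H_\Phi$ depends only on the pair $(E,\Phi)$.

Two more fields appear in the non-CM case. Let $L\subseteq\kc$ be the smallest extension of $K$ whose absolute Galois group acts on $\G^0_{\ell,\Qb_\ell}$ by inner automorphisms. Let $R$ be the splitting field of the Frobenius polynomial at any one place of $\kc$ whose Frobenius generates a Zariski dense subgroup of a maximal torus. Such places have density one, and the condition does not depend on $\ell$; see \cite{SerreRibet,LP,Zywina}.

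\begin{theorem}\label{thm:main}
Let $A$ be an abelian variety over a number field $k$. The extension $\kc/L$ is abelian of exponent dividing $w$, and the following hold.
\begin{enumerate}
\item The $P_f$ are algebraic. The elements $\tau\in\Gal(\Qb/K)$ satisfying
\[
\tau P_f=P_{\tau f}\qquad\text{for all } f\in X
\]
form the absolute Galois group of a field $K_P\subseteq\kc$, and $\Gal(\kc/LK_P)$ is killed by $\gcd(n,w)$.
\item We have $H_{\tilde\Phi}\subseteq\kc$, and $\Gal(\kc/LH_{\tilde\Phi})$ embeds in $\Theta_{\tilde\Phi}$.
\item We have $L\subseteq KR$. If $n$ is odd and square-free, then $L=K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:embedding}, the group $\Gal(\kc/L)$ embeds in the rational points of the torus $S/T_{\tilde\Phi}$. This torus splits over $F$, so its rational torsion is killed by $w$.

By Proposition~\ref{prop:periods}, the period condition holds for $\tau$ exactly when $\detE\rho_\ell(\tau)$ lies in $T_\Phi$. Hence $K_P\subseteq\kc$, and $\Gal(\kc/LK_P)$ embeds in the kernel of $S/T_{\tilde\Phi}\to T_E/T_\Phi$. This kernel is a quotient of the kernel of $\detE\colon T_E\to T_E$, $(z_i)\mapsto(z_i^{n_i})$, so it is killed by $n$. This proves (1). Part (2) is Proposition~\ref{prop:class}, and (3) follows from Lemma~\ref{lem:odd} and Proposition~\ref{prop:outer}.
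\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $n$ is square-free and prime to $w$, as it is when $A$ has complex multiplication. Then $\kc=K_P$. This field contains $H_\Phi$, and
\[
\Gal(\kc/KH_\Phi)\hookrightarrow\mu(E)/(\mu(E)\cap T_\Phi(\Q)).
\]
If moreover $E$ is a field and $\mu(E)=\{\pm1\}$, then
\[
\kc=k(\End A)\cdot H_\Phi .
\]
\end{corollary}

\begin{proof}
As $w$ is even, $n$ is odd, so $L=K$ and $\kc=K_P$. Now apply Proposition~\ref{prop:class} with $\nu=\Phi$. If $E$ is a field, then $\Phi+\bar\Phi$ is constant, so $T_\Phi$ contains the scalars and in particular $-1$.
\end{proof}

For $n=1$, the equality $\kc=K_P$ is the criterion of \cite{GL}. The corollary also covers varieties for which, as far as we know, the Mumford--Tate conjecture is open (Example~\ref{ex:unitary}). Our second theorem measures the extension in the CM case. It shows in particular that the class field $H_\Phi$ cannot be omitted.

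\begin{theorem}\label{thm:size}
For $A$ with complex multiplication, let $\delta=\frac12[E:\Q]+1-\dim\MT(A)$ be its defect.
\begin{enumerate}
\item We have $[\kc:K]\le6^\delta$, and equality occurs for every $\delta\ge0$.
\item For every $\eta>0$ there are geometrically simple CM abelian varieties of arbitrarily large dimension $g$ with
\[
[\kc:K]\ge[KH_\Phi:K]\ge\exp(g^{1-\eta}).
\]
\end{enumerate}
\end{theorem}

Since $\delta\le g$, no exponent larger than $1$ is possible in (2). The proof is in Section~\ref{sec:size}.

\begin{remark}\label{rem:open}
One would like to know that $\kc$ is always the field of definition of the Hodge classes on the powers of $A$, so that periods determine it with no error term. This follows from the Mumford--Tate conjecture, but we do not prove it unconditionally. Example~\ref{ex:ten} shows that a proof would exclude a type of counterexample to that conjecture which we do not know how to exclude.
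\end{remark}

Several ingredients are classical. The use of absolute Hodge classes to study algebraic periods is due to Deligne \cite{DeligneHodge}, and it is applied to $\kc$ in \cite{GGL,GL}. Our Hecke character is modelled on those of Serre--Tate \cite{SerreTate} and Ribet \cite{Ribet}; see \cite{BH} for potentially abelian quotients of general compatible systems. The field $H_\Phi$ is the analogue for $T_\Phi$ of the field of moduli of Shimura and Taniyama \cite{ST}. Section~\ref{sec:outer} uses Serre's Frobenius tori and Pink's comparison of Newton and Hodge cocharacters \cite{Pink}.

\subsection*{Computations}
In the CM case $T_\Phi=\MT(A)$, and $H_\Phi$ is the class field of the ideals $\mathfrak a$ of $E^*$ whose reflex norm has a generator $\alpha\in\MT(A)(\Q)$. For such a generator $\alpha\bar\alpha$ is the absolute norm of $\mathfrak a$, which leaves finitely many candidates. So $H_\Phi$ is found by an exact computation in the class group of $E^*$. When $\Theta_\Phi$ is trivial, this replaces the uncertified numerical recognition of periods in \cite{GL}.

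\subsection*{Notation}
\begin{itemize}
\item For each prime $\ell$ we fix an embedding $\Qb\to\Qb_\ell$ and write $V_\ell\otimes\Qb_\ell=\bigoplus_{\sigma\in\Sigma}V_\sigma$.
\item We identify $\gamma\in\Gal(\kc/K)$ with the corresponding component of $\G_\ell$, and call it \emph{inner} if it fixes $L$.
\item The Artin map $\art$ sends uniformizers to arithmetic Frobenius elements.
\end{itemize}

\section{Computing with Frobenius eigenvalues}
By Faltings \cite{Faltings}, the group $\G_\ell^0$ is reductive with commutant $\End(A)\otimes\Q_\ell$. So each $V_\sigma$ is a multiple of an irreducible representation $U_\sigma$ of $\G_\ell^0$, and every element of $\G_\ell$ centralizing $\G_\ell^0$ lies in $T_E$. It follows that $C$ is the centre of $\D_\ell$, and that $\gamma$ is inner if and only if $\gamma\subseteq T_E\D_\ell$.

Let $I=\coprod_\sigma I_\sigma$ be a set with $\#I_\sigma=\dim V_\sigma$. Let $W$ be the group of permutations of $I$ which permute the blocks $I_\sigma$, and let $W_0$ be the subgroup preserving every block. An \emph{eigenvalue vector} of $x\in\G_\ell(\Qb_\ell)$ is a point of $\Gm^I$ which lists, in each block $I_\sigma$, the eigenvalues of $x$ on $V_\sigma$. It is well defined up to $W_0$.

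At a place $v\nmid\ell$ of good reduction, the characteristic polynomial of Frobenius over $E_i\otimes\Q_\ell$ has coefficients in $E_i$ and is independent of $\ell$ \cite[Chapter II]{Ribet}. Hence its eigenvalue vector $\alpha_v$ is algebraic and independent of $\ell$. Moreover, for each $\tau\in\Gal(\Qb/\Q)$ there is $u\in W$ with
\begin{equation}\label{eq:perm}
u(I_\sigma)=I_{\tau\sigma},\qquad \tau(\alpha_{v,i})=\alpha_{v,u(i)}\quad(i\in I).
\end{equation}
We call a point of a subtorus $Y\subseteq\Gm^I$ \emph{general} if it lies on no translate $uY\ne Y$ with $u\in W$. Every such $Y$ is defined over $\Q$, and therefore:
\begin{equation}\label{eq:general}
\text{if $\alpha_v^m$ is a general point of $Y$, then every $u$ as in \eqref{eq:perm} preserves $Y$.}
\end{equation}
We use Chebotarev's theorem in the following form \cite[I.2.2]{SerreAbelian}: a closed, nowhere dense, conjugation-invariant subset of the monodromy group contains the Frobenius elements of a set of places of density zero.

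Over $\Qb_\ell$, fix a maximal torus $\T$ of $\G_\ell^0$ and a Borel subgroup containing it. A basis of weight vectors identifies $\T$ with a subtorus of $\Gm^I$, and $T_E$ with the vectors that are constant on blocks. Each component $\gamma$ contains an element $x_\gamma$ normalizing $\T$ and the Borel subgroup. Let $\theta_\gamma$ be the automorphism it induces on $\T$, and let $\T_\gamma$ be the identity component of the group of fixed points. Then $\gamma$ is inner if and only if $\T_\gamma=\T$.

\begin{lemma}\label{lem:tori}
For $m$ sufficiently divisible and $x\in\gamma$, the semisimple part of $x^m$ is $\G_\ell^0$-conjugate to a point of $\T_\gamma$, and every point of $\T_\gamma$ arises in this way. The torus $\T_\gamma$ is independent of $\ell$ up to $W_0$, and the field $L$ is independent of $\ell$.
\end{lemma}

\begin{proof}
The semisimple part of $x$ lies in $\gamma$ and normalizes a Borel subgroup together with one of its maximal tori \cite[Theorem 7.5]{Steinberg}. It is thus conjugate to a point of $x_\gamma\T$. Since $\T=\T_\gamma\cdot(1-\theta_\gamma)\T$, it is conjugate to a point of $x_\gamma\T_\gamma$. If $x_\gamma^m\in\T_\gamma$, the $m$-th power map sends this coset onto $\T_\gamma$.

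Consequently $W_0\T_\gamma$ is the Zariski closure of the vectors $\alpha_v^m$, for the places $v$ whose Frobenius class contains $\gamma$. This description does not involve $\ell$. Finally, $\gamma$ is inner exactly when $\dim\T_\gamma=\dim\T$.
\end{proof}

\begin{lemma}\label{lem:rational}
The subgroup $C\subseteq T_E$ is defined over $\Q$ and independent of $\ell$. The homomorphism
\[
\rho^{\mathrm{ab}}\colon\Gal(\Qb/L)\to(T_E\D_\ell/\D_\ell)(\Q_\ell)=S(\Q_\ell)
\]
sends the Frobenius elements at a density-one set of places of $L$ into $S(\Q)$.
\end{lemma}

\begin{proof}
Let $\T'=\T\cap\D_\ell$ and $Y=T_E\T=T_E\T'$. Then $\T'$ is the identity component of $Y\cap\ker\detE$, and $C=T_E\cap\T'$. As $W_0$ fixes $T_E$ pointwise, Lemma~\ref{lem:tori} shows that $C$ is independent of $\ell$.

An inner component has the form $z\G_\ell^0$ with $z\in T_E$, and its semisimple elements are conjugate to points of $z\T$. Every translate $uY$ contains $T_E$, so it contains $z\T$ only if $uY=Y$. Hence, for a density-one set of places $v$ of $L$, the Frobenius is $\G_\ell^0$-conjugate to a general point $\alpha_v$ of $Y$.

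Take such a $v$, and take $\tau$ and $u$ as in \eqref{eq:perm}. By \eqref{eq:general}, $u$ preserves $Y$, hence also $\T'$ and $C$. It acts on $T_E=\Gm^\Sigma$ through the permutation $\tau$ of $\Sigma$. Since $\tau$ is arbitrary, $C$ is defined over $\Q$. Now write $\alpha_v=zt$ with $z\in T_E(\Qb)$ and $t\in\T'(\Qb)$. Then \eqref{eq:perm} gives $(\tau(z_\sigma))_\sigma\equiv(z_{\tau\sigma})_\sigma$ modulo $C$. This says that the class of $z$ in $S$, which is $\rho^{\mathrm{ab}}(\mathrm{Frob}_v)$, is fixed by $\tau$.
\end{proof}

\section{Computing the Hecke character}

\begin{proposition}\label{prop:hecke}
The cocharacter $\Phi$ lifts to a cocharacter $\tilde\Phi$ of $S$. Put $r=N_{\tilde\Phi}\circ N_{L/E^*}$. There is a homomorphism $\psi\colon\A_L^\times\to S(\Q)$ with open kernel such that
\[
\psi|_{L^\times}=r,\qquad\rho^{\mathrm{ab}}(\art s)=\psi(s)\,r(s_\ell)^{-1}\quad(s\in\A_L^\times).
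\]
\end{proposition}

\begin{proof}
The representation $\rho^{\mathrm{ab}}$ is abelian and semisimple. It is Hodge--Tate at the places above $\ell$, since it belongs to the tensor category generated by $V_\ell$. By a theorem of Tate \cite[III.1.2 and Appendix to Chapter III]{SerreAbelian}, it is locally algebraic. That is, there is a morphism of tori $r\colon T_L\to S$ over $\Q_\ell$ such that
\[
\psi(s)=\rho^{\mathrm{ab}}(\art s)\,r(s_\ell)
\]
has open kernel. The component of $r$ at an embedding $L\to\Qb_\ell$ is the corresponding Hodge--Tate cocharacter. Let $\tilde\Phi$ be the component at the inclusion. The weight-one part of the Hodge--Tate decomposition of $V_\ell$ is given by $\Lie A$, so $\detE\circ\,\tilde\Phi=\Phi$.

It remains to descend $r$ and $\psi$ to $\Q$. Choose a modulus $\mathfrak m$, divisible by $\ell$, such that $\psi$ is trivial on the associated group $U_{\mathfrak m}$ of unit id\`eles. By Lemma~\ref{lem:rational}, there is a prime ideal $(a)$ with $a\equiv1\bmod\mathfrak m$, lying over a rational prime which splits completely in $L$, whose Frobenius maps into $S(\Q)$. This image is $\psi(a)=r(a)$. Comparing valuations shows that the conjugates of $a$ are multiplicatively independent, so $a$ generates a Zariski dense subgroup of $T_L$. Hence $r$ is defined over $\Q$.

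A $\Q$-morphism from $T_L$ is determined by one of its components, so $r=N_{\tilde\Phi}\circ N_{L/E^*}$. We now know that $\psi(L^\times U_{\mathfrak m})\subseteq S(\Q)$. Every ray class contains a prime as in Lemma~\ref{lem:rational}, so $\psi$ takes all its values in $S(\Q)$.
\end{proof}

\begin{corollary}\label{cor:embedding}
The element $\art s$ fixes $\kc$ if and only if $\psi(s)\in T_{\tilde\Phi}(\Q)$. Thus $\psi$ embeds $\Gal(\kc/L)$ in $(S/T_{\tilde\Phi})(\Q)$.
\end{corollary}

\begin{proof}
Modulo $T_{\tilde\Phi}$, the map $\rho^{\mathrm{ab}}$ has open kernel, hence finite image. On a small open group of units above $\ell$ it equals $r^{-1}$, whose image is Zariski dense in $T_{\tilde\Phi}$. So the image of $\G_\ell^0$ in $S$ is $T_{\tilde\Phi}$. Since $\G_\ell^0$ contains $\D_\ell$, it is the full inverse image of $T_{\tilde\Phi}$ in $T_E\D_\ell$.
\end{proof}

\section{Computing the Galois action on periods}
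We use the following results of Deligne \cite[Proposition 2.9 and Theorem 2.11]{DeligneHodge}. The group $\Gal(\Qb/K)$ acts $\Q$-linearly on the Hodge classes in every tensor construction on $V=\HH_1(A(\C),\Q)$. Their de Rham realizations are defined over $\Qb$, and both the de Rham and the $\ell$-adic realizations are equivariant.

\begin{proposition}\label{prop:periods}
For $f\in X$, the number $P_f$ is algebraic and non-zero, and
\[
\tau P_f=(\tau f)\big(\detE\rho_\ell(\tau)\big)\cdot P_{\tau f}\qquad\text{for all }\tau\in\Gal(\Qb/K).
\]
In particular, $\tau P_f=P_{\tau f}$ holds for all $f\in X$ if and only if $\detE\rho_\ell(\tau)\in T_\Phi(\Q_\ell)$.
\end{proposition}

\begin{proof}
Let $b_\sigma$ be the exterior product of the $\sigma$-components of the cycles $\lambda_{i,b}$. Let $d_\sigma$ be the vector dual to the exterior product of the forms $\omega^\sigma_{i,a}$. The comparison isomorphism $c$ from singular to de Rham homology sends $b_\sigma$ to $\Omega_\sigma d_\sigma$, so $\Omega_\sigma\neq0$.

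Write $f=\sum_j\sigma_j-\sum_j\sigma'_j$ and put $b=\bigotimes_jb_{\sigma_j}\otimes\bigotimes_jb_{\sigma'_j}^\vee$. This vector lies in $\mathcal W\otimes\Qb$, where $\mathcal W$ is a tensor product of exterior powers of $V$ and $V^\vee$. Define $d$ in the same way. Applying $\tau\in\Gal(\Qb/\Q)$ to the coefficients of $b$ gives the vector $b^\tau$ attached to the lists $(\tau\sigma_j)$ and $(\tau\sigma'_j)$. The same holds for $d$ when $\tau$ fixes $K$.

The Hodge type of $b^\tau$ is $-(\langle\tau f,\Phi\rangle,\langle\tau f,\bar\Phi\rangle)=(0,0)$. The span of all the $b^\tau$ is defined over $\Q$, so it is spanned by Hodge classes. Hence $c(b)=P_fd$ is defined over $\Qb$, and $P_f$ is algebraic.

For $\tau\in\Gal(\Qb/K)$, let $\tau_*$ be the $\Qb$-linear extension of its action on Hodge classes. The $\ell$-adic realization shows that $\tau_*$ multiplies $b^\tau$ by $(\tau f)(\detE\rho_\ell(\tau))$. Equivariance of the de Rham realization gives $\tau(c(b))=c(\tau_*b^\tau)$. The formula follows, since $\tau(c(b))=\tau(P_f)d^\tau$ and $c(b^\tau)=P_{\tau f}d^\tau$. For the last assertion, note that $X$ is Galois stable and that $T_\Phi$ is the common kernel of its elements.
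\end{proof}

\section{Computing the class field}
Put $\psi_{\tilde\Phi}=\psi$ and $\psi_\Phi=\detE\circ\,\psi$. For either choice of $\nu$, let $L_\nu/L$ be the abelian extension cut out by $\psi_\nu$ modulo $T_\nu(\Q)$. By Corollary~\ref{cor:embedding} and Proposition~\ref{prop:periods},
\[
L_{\tilde\Phi}=\kc,\qquad L_\Phi=LK_P .
\]

\begin{lemma}\label{lem:units}
Every element of $T_\nu(\Q)\cap T_\nu^c$ has finite order.
\end{lemma}

\begin{proof}
The two tori are isogenous, so we may take $\nu=\Phi$. Each $E_i$ is totally real or CM, and $\Phi_\sigma+\Phi_{\bar\sigma}=n_i$ for $\sigma\colon E_i\to\Qb$. Hence, for $x\in T_\Phi(\Q)$, the number $|\sigma(x)|^{2n/n_i}$ does not depend on $i$ or $\sigma$. If $x$ is a unit this number is $1$, so $x$ is a root of unity.
\end{proof}

\begin{proposition}\label{prop:class}
We have $H_\nu\subseteq L_\nu$, and $\psi_\nu$ embeds $\Gal(L_\nu/LH_\nu)$ in $\Theta_\nu$.
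\end{proposition}

\begin{proof}
Let $r_\nu=N_\nu\circ N_{L/E^*}$, and let $S_\nu^c$ be the maximal compact subgroup of $S_\nu(\A_f)$, so that $T_\nu^c=S_\nu^c\cap T_\nu(\A_f)$. The map $s\mapsto\psi_\nu(s)r_\nu(s_f)^{-1}$ from $\A_L^\times$ to $S_\nu(\A_f)$ is continuous. It is trivial on $L^\times$ and on the identity component of the archimedean id\`eles. It therefore factors through a compact group and takes values in $S_\nu^c$.

By class field theory, $\art s$ fixes $H_\nu$ if and only if $r_\nu(s_f)\in T_\nu(\Q)T_\nu^c$. By the previous paragraph, this is equivalent to
\[
\psi_\nu(s)=\alpha\zeta\qquad\text{with }\alpha\in T_\nu(\Q),\quad\zeta\in S_\nu(\Q)\cap S_\nu^c .
\]
The condition holds whenever $\psi_\nu(s)\in T_\nu(\Q)$, so $H_\nu\subseteq L_\nu$. Suppose that it holds for $s$. As $L_\nu/L$ is finite, a power of $\zeta$ lies in $T_\nu(\Q)\cap T_\nu^c$. By Lemma~\ref{lem:units} the point $\zeta$ is torsion, so the class of $\psi_\nu(s)$ lies in $\Theta_\nu$.
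\end{proof}

\section{Computing the outer action}\label{sec:outer}
Every component $\gamma$ acts trivially on the centre of $\G_\ell^0$, which lies in $T_E$, and preserves the isomorphism class of each $U_\sigma$. It is inner exactly when it acts trivially on the Dynkin diagram.

\begin{lemma}\label{lem:odd}
If $n$ is odd and square-free, then $L=K$.
\end{lemma}

\begin{proof}
Write $U_\sigma$ as a tensor product of representations of those simple factors of $\Lie\D_\ell$ which act non-trivially on it. Since $\dim U_\sigma$ divides $n$, these representations have distinct odd dimensions. So $\gamma$ preserves each of these factors, together with the class of its representation.

By \cite[Corollary 5.11]{Pink}, the factors are of classical type and the representations are minuscule. The only such representations of odd dimension are exterior powers $\bigwedge^j$ of the standard representation of $\SL_r$ with $r\ne2j$, and these are moved by the diagram automorphism. Every simple factor acts non-trivially on some $U_\sigma$, so $\gamma$ is inner.
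\end{proof}

\begin{proposition}\label{prop:outer}
We have $L\subseteq KR$.
\end{proposition}

\begin{proof}
Suppose that some $\gamma$ in the image of $\Gal(\Qb/KR)$ is not inner.

\smallskip\noindent\emph{Step 1: a set of characters.}
The standard Euclidean norm on $\Z^I$ restricts to the cocharacters of $\T_\gamma$, and we give the characters the dual norm. Consider the differences $\lambda_1-\lambda_2$ of two weights of $\T_\gamma$ which occur in the same $V_\sigma$ with different multiplicities. Let $\Delta$ be the set of the shortest ones. It depends only on the subtorus $\T_\gamma\subseteq\Gm^I$, and it is stable under the stabilizer of $\T_\gamma$ in $W$.

The set $\Delta$ is not empty. Indeed, $\theta_\gamma$ moves a weight of some $U_\sigma$, so $\T_\gamma$ has a multiple weight in that $U_\sigma$. On the other hand, the highest weight remains simple, because the sum of the positive coroots is a cocharacter of $\T_\gamma$.

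\smallskip\noindent\emph{Step 2: choice of a place.}
The coordinates of the vectors $\alpha_v$ generate fields of bounded degree, and only finitely many roots of unity lie in such fields. So, given finitely many non-trivial characters of $\T_\gamma$, Lemma~\ref{lem:tori} and Chebotarev's theorem provide a place $v$ of $KR$ with the following properties. It has degree one over a large prime $p$, its Frobenius lies in $\gamma$, and none of the given characters takes a root of unity as its value at $\beta=\alpha_v^m\in\T_\gamma$.

We can thus arrange that all positive powers of $\beta$ are general points of $\T_\gamma$, and that $\chi(\beta)$ is not a root of unity for any $\chi\in\Delta$. These conditions survive increasing $m$ and translating by $W_0$. By Lemma~\ref{lem:tori}, we may work from now on with the $p$-adic monodromy group.

\smallskip\noindent\emph{Step 3: the Hodge--Tate cocharacter.}
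The prime $p$ splits completely in $R$. So the maximal torus used to define $R$ is split over $\Q_p$, and $\G_p^0$ is split. Let $h$ be the Hodge--Tate cocharacter at $v$. For $\tau$ in the decomposition group we have $\rho_p(\tau)\,\tau(h)\,\rho_p(\tau)^{-1}=h$. Since $\G_p^0$ is split, $\tau(h)$ is conjugate to $h$. Hence $\gamma$ fixes the conjugacy class of $h$.

Call a simple factor of $\D_p$ \emph{active} if $h$ projects non-trivially to its adjoint group. As $h$ has only the weights $0$ and $1$, each $U_\sigma$ involves at most one active factor. Therefore $\gamma$ preserves every active factor.

Representations with two weights are classified in \cite[1.3.7--1.3.9]{DeligneShimura}. An active factor is classical and acts on $U_\sigma$ through a minuscule representation, if at all. The highest weight and $h$ mark two nodes of its diagram. In type $A$ one of them is an end node, and in type $D$ they are distinct end nodes. No non-trivial diagram automorphism fixes both, so $\theta_\gamma$ is trivial on the maximal tori of the active factors.

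The real character space of $\T_\gamma$ is an orthogonal sum $X'\oplus X''$, where $X'$ is spanned by the restrictions of the roots of the inactive factors, and $X''$ comes from the centre and the active factors. The set of weights of $V_\sigma$ is a product for this decomposition. The multiplicity of a weight depends only on its $X'$-component, because minuscule representations have simple weights. The minimality in the definition of $\Delta$ now gives $\Delta\subseteq X'$.

\smallskip\noindent\emph{Step 4: the crystalline Frobenius.}
The decomposition group at $v$ maps into the group $\G'$ generated by $\G_p^0$ and $\gamma$, and every representation of $\G'$ is crystalline at $v$. On these representations, $D_{\mathrm{cris}}$ and the forgetful functor become isomorphic over $\Qb_p$. So the inverse of the crystalline Frobenius defines an element $\phi\in\G'(\Qb_p)$. The representations of the component group are unramified, which shows that $\phi\in\gamma$. Endomorphisms of the reduction of $A$ have the same traces in crystalline and $\ell$-adic cohomology \cite{KM}, so $\alpha_v$ is an eigenvalue vector of $\phi$. We may therefore take $\beta\in\T_\gamma$ to be $\G_p^0$-conjugate to the semisimple part of $\phi^m$.

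The sum of the Lie algebras of the inactive factors is a representation of $\G'$ whose Hodge--Tate weights are zero. By weak admissibility, the eigenvalues of $\phi$ on it are units. Hence $\chi(\beta)$ is a unit in $\Qb_p$ for every $\chi\in\Delta$.

By \eqref{eq:general}, the set $\{\chi(\beta):\chi\in\Delta\}$ is stable under $\Gal(\Qb/\Q)$. Its elements are therefore units at all places above $p$. As quotients of two Weil numbers of the same weight, they have absolute value $1$ at all other places. So they are roots of unity, contrary to Step 2.
\end{proof}

\section{Computing the degree}\label{sec:size}
In this section $A$ has complex multiplication. We write $T=T_\Phi=\MT(A)$ and $N=N_\Phi$, and we fix a primitive cube root of unity $\zeta$.

\subsection{The optimal bound}

\begin{lemma}\label{lem:six}
A torus $Q$ of dimension $\delta$ over $\Q$ has at most $6^\delta$ rational torsion points.
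\end{lemma}

\begin{proof}
Choose $\tau\in\Gal(\Qb/\Q)$ with cyclotomic character $(a_p)_p$, where $a_2=5$ and $a_p$ is a topological generator of $\Z_p^\times$ for odd $p$. The number of $p$-power torsion points fixed by $\tau$ is $|\det(a_p\tau-1)|_p^{-1}$, where the determinant is taken on the cocharacters. The characteristic polynomial of $\tau$ is a product of cyclotomic polynomials $c_m$. It thus suffices to show that $b_m=\prod_p|c_m(a_p)|_p^{-1}$ is at most $6^{\varphi(m)}$.

We have $b_1=4$. For $m\ge2$, the number $b_m$ is the product of the primes $p$ such that $m=(p-1)p^j$ for some $j\ge0$. Such a prime is either $m+1$ or the largest prime factor of $m$. This gives $b_2=6$, $b_3=1$, $b_4=10$ and $b_6=21$. In all other cases $\varphi(m)\ge\max(4,\sqrt m)$, and $b_m\le m(m+1)\le2\varphi(m)^4\le6^{\varphi(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(1)]
The Galois action preserves a polarization up to scalars, so it takes values in the torus $\{z\in T_E:z\bar z\in\Gm\}$. The quotient of this torus by $T$ has dimension $\delta$. The bound follows from Corollary~\ref{cor:embedding} and Lemma~\ref{lem:six}.

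For equality we twist, as in \cite{SZ2}. Take totally real quintic fields $M_1,\dots,M_\delta$ whose joint Galois closure has group $S_5^\delta$. Let $B_0$ be an elliptic curve with CM by $\Z[\zeta]$. Let $B_i$ have CM by the maximal order of $E_i=M_i(\zeta)$, with a type having three embeddings above the type of $B_0$ and two above its conjugate. The $B_i$ are simple and pairwise non-isogenous. For $B=\prod_{i=0}^\delta B_i$, the conjugates of the CM type span a space of dimension $2+4\delta$, so the defect is $\delta$.

The group $\MT(B)$ satisfies the equations $N_{E_i/\Q(\zeta)}(z_i)=z_0^3\bar z_0^2$. It therefore meets $\{1\}\times\mu_6^\delta$ trivially. Work over a field $k$ over which $B$ has connected monodromy, and let $A$ be the twist of $B$ by a surjection $\chi\colon\Gal(\Qb/k)\to\{1\}\times\mu_6^\delta$. All endomorphisms of $A$ are defined over $k$, and $\rho_{A,\ell}=\chi\rho_{B,\ell}$. So $\kc$ is the field cut out by $\chi$, which has degree $6^\delta$.
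\end{proof}

\subsection{Simple varieties with a large class field}
For a simple variety, twisting by roots of unity only produces a cyclic extension of small degree. We use the class field instead.

\begin{lemma}\label{lem:model}
Let $(E,\Phi)$ be a primitive CM type and let $w_E=\#\mu(E)$. Suppose that $\alpha_1,\dots,\alpha_h\in E^\times$ are distinct modulo $T(\Q)$, that $\alpha_j\bar\alpha_j=1$, and that $\alpha_j\mathcal O_E=N(\mathfrak a_j)$ for fractional ideals $\mathfrak a_j$ of $E^*$. Then there is an abelian variety of type $(E,\Phi)$, defined with all its endomorphisms over a number field $K$, such that $[KH_\Phi:K]\ge h/w_E^3$.
\end{lemma}

\begin{proof}
Let $M$ be the field of moduli over $E^*$ of a polarized abelian variety of this type with an action of $\mathcal O_E$. By \cite[\S15, Main Theorem 1]{ST}, it is the class field of the ideals $\mathfrak a$ for which $N(\mathfrak a)$ has a generator $\alpha$ such that $\alpha\bar\alpha$ is the absolute norm of $\mathfrak a$. Each $\mathfrak a_j$ has absolute norm $1$, so its Artin symbol fixes $M$.

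If $\mathfrak a_i$ and $\mathfrak a_j$ have the same symbol on $H_\Phi$, then $\alpha_i/\alpha_j$ differs from a point of $T(\Q)$ by a unit whose absolute values are all $1$, that is, by a root of unity. Hence $[MH_\Phi:M]\ge h/w_E$.

The obstruction to a model over $M$ lies in $\HH^2(M,\mu(E))$, with trivial action on the coefficients. After adjoining the $w_E$-th roots of unity it becomes a Brauer class of order dividing $w_E$. So it vanishes over an extension $K/M$ of degree at most $w_E^2$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $\Gamma_0=(\Z/3)^{b+1}$ and $\Lambda_0=\Z[\Gamma_0]$. There is an ideal $Y_0\subseteq\Lambda_0$, containing the sum of the group elements, such that $\Lambda_0/Y_0$ is torsion-free and
\[
\dim_{\mathbb F_3}\big(\Lambda_0/(Y_0+3\Lambda_0)\big)^{\Gamma_0}\ge3^b/(2b+1).
\]
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_b$ generate $\Gamma_0$. Setting $x_0=\zeta$ maps $\Lambda_0$ onto $\Z[\zeta][x_1,\dots,x_b]/(x_i^3-1)$ and kills the sum of the group elements. Put $h_0=1$, $h_1=x-1$, $h_2=(x-1)(x-\zeta)$ and $h_3=0$, so that $xh_j=\zeta^jh_j+h_{j+1}$ modulo $x^3-1$. The products $h_a=\prod_ih_{a_i}(x_i)$, for $a\in\{0,1,2\}^b$, form a $\Z[\zeta]$-basis.

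Choose $t$ such that $\sum a_i=t$ for at least $3^b/(2b+1)$ of the indices $a$. The $h_a$ with $\sum a_i>t$ span an ideal, and we let $Y_0$ be its inverse image. The elements $(1-\zeta)h_a$ with $\sum a_i=t$ are invariant and linearly independent modulo $Y_0+3\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(2)]
Fix $b$ and let $m$ tend to infinity. Implied constants may depend on $b$. Put $\Gamma=\Gamma_0^m$ and $\Lambda=\Z[\Gamma]$, and let $Y$ be the ideal generated by the $m$ copies of $Y_0$. It contains the sum of the group elements, the quotient $\Lambda/Y=(\Lambda_0/Y_0)^{\otimes m}$ is torsion-free, and
\[
\Xi=\big(\Lambda/(Y+3\Lambda)\big)^\Gamma\qquad\text{satisfies}\qquad\dim_{\mathbb F_3}\Xi\ge\big(3^b/(2b+1)\big)^m .
\]
Choose generators $y_1,\dots,y_d$ of $Y$ with coefficients $O(1)$, where $d=O(m)$ is a multiple of $3$, $d\ge6$ and $y_d=0$. Fix a prime $e\ge5$, independent of $m$, which exceeds twice the absolute value of every such coefficient. The group $G=\Gamma\times S_d$ acts on $\Lambda^d$ and preserves the saturated sublattice
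\[
Y_1=\{(z_j)\in Y^d:\textstyle\sum_jz_j=0\}.
\]

\smallskip\noindent\emph{Step 1: the fields.}
By \cite{Kedlaya}, there is a totally real field $M_1$ of degree $d$ with Galois group $S_d$ and square-free discriminant $D$. The primes dividing $D$ are odd, and their inertia groups have order $2$. Choose distinct primes $q_0,\dots,q_r\equiv1\bmod3$ not dividing $D$, where $r=m(b+1)$. Let $M_2$ be the compositum of the cyclic cubic fields of conductors $q_1,\dots,q_r$. Its Galois group is $\Gamma$.

Let $B^+$ be the compositum of $\Q(\sqrt{q_0D})$ and a cyclic cubic field of conductor $q_0\cdots q_r$. Put $B=B^+(\zeta)$ and $E'=M_1M_2B$, and let $F'$ be the Galois closure of $E'$. Since $B^+$ is totally ramified at $q_0$, we have $\Gal(F'/\Q)=G\times\Gal(B/\Q)$. By Abhyankar's lemma, $F'/B$ is unramified.

By Hilbert irreducibility with approximation at the real place, the real subfield of $E'$ has a totally real extension $E^+$ of degree $e$ such that the Galois closure $F$ of $E=E^+(\zeta)$ satisfies $\Gal(F/F')=S_e^{[E':\Q]/2}$. Then $E$ is a CM field of degree $2g$, where
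\[
g=6de\cdot3^{m(b+1)}.
\]

\smallskip\noindent\emph{Step 2: the CM type.}
Let $J$ and $J'$ be the sets of embeddings of $E$ and $E'$ which fix $\zeta$. We have $\Z^{J'}=(\Lambda^d)^6$, with one copy of $\Lambda^d$ for each embedding of $B^+$. Let $\pi\colon\Z^J\to\Z^{J'}$ be summation along the fibres, which have $e$ elements. A CM type $\Phi$ of $E$ amounts to a sign function $\phi=2\Phi-1$ on $J$. By the choice of $e$, we can take $\phi$ such that
\[
\pi(\phi)=\mathbf 1+2\big((y_1,\dots,y_d),0,0,0,0,0\big),
\]
where $\mathbf 1$ is the constant function. Let $Y_\phi\subseteq\Z^J$ be the span of the conjugates of $\phi$ over $\Q(\zeta)$. Note that $\pi(Y_\phi)\subseteq(Y^d)^6$.

The function $\phi$ is not constant on some fibre. Applying a transposition in that fibre and conjugating, we get $Y_\phi\supseteq2\ker\pi$. In particular, no two coordinates agree up to sign on $Y_\phi$, so $\Phi$ is primitive. Applying the transpositions $(j\ d)\in S_d$ and conjugating, we get $\pi(Y_\phi)\supseteq2Y_1^6$. Together these give
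\begin{equation}\label{eq:lattice}
Y_\phi\supseteq4\,\pi^{-1}(Y_1^6).
\end{equation}

\smallskip\noindent\emph{Step 3: a cohomologically trivial module.}
The extension $F/F'$ has no cyclic cubic subextension. So there is a finite set $\mathcal S$ of rational primes, completely split in $F$, such that the primes above them generate $\mathrm{Cl}(F')\otimes\Z_{(3)}$. Let $U$ be the part of $\mathcal O_{F',\mathcal S}^\times\otimes\Z_{(3)}$ on which complex conjugation acts by inversion. We claim that $U$ is a cohomologically trivial $G$-module.

After tensoring with $\Z_{(3)}$, the $\mathcal S$-units, the $\mathcal S$-id\`eles and the id\`ele class group $C_{F'}$ form a short exact sequence. The $\mathcal S$-id\`eles are cohomologically trivial, because $F'/B$ is unramified and is split above $\mathcal S$ and at infinity. For $G'\subseteq G$, cup product with the fundamental class identifies $\hat{\HH}{}^{i-2}(G',\Z)$ with $\hat{\HH}{}^i(G',C_{F'})$. Complex conjugation commutes with $G'$ and fixes the fundamental class, so it acts trivially on these groups. The claim follows by taking minus parts.

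As $Y_1$ is torsion-free, $Y_1\otimes U$ is also cohomologically trivial \cite[IX, \S5]{SerreLocal}. Hence the map
\begin{equation}\label{eq:lift}
(\Lambda^d\otimes U)^G\to\big((\Lambda^d/Y_1)\otimes U\big)^G
\end{equation}
is surjective.

\smallskip\noindent\emph{Step 4: the elements $\alpha_\xi$.}
Let $\xi\in\Lambda$ represent an element of $\Xi$. Since $3\mid d$, we have $(y,\dots,y)\in Y_1+3\Lambda^d$ for every $y\in Y$. So $(\xi,\dots,\xi)\otimes\zeta$ is invariant in $(\Lambda^d/Y_1)\otimes U$, and it lifts along \eqref{eq:lift}.

Now $\Lambda^d$ is the permutation module on the $B$-embeddings $x$ of $E'$. After multiplying the lift by a suitable integer congruent to $1$ modulo $3$, we obtain an $\mathcal S$-unit $\alpha_\xi\in E'$ with $\alpha_\xi\bar\alpha_\xi=1$ and
\begin{equation}\label{eq:alpha}
\sum_x[x]\otimes x(\alpha_\xi)\equiv(\xi,\dots,\xi)\otimes\zeta\pmod{Y_1\otimes U}.
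\end{equation}

Fix a prime $\mathfrak P$ of $F$ above $p\in\mathcal S$. An ideal $\mathfrak b$ of $E$ with $\mathfrak b\bar{\mathfrak b}=1$ is determined above $p$ by the vector $(v_{\mathfrak P}(\sigma\mathfrak b))_{\sigma\in J}$. For the reflex norm of $N_{F/E^*}(\mathfrak P/\bar{\mathfrak P})$ this vector is $\phi$. Using the conjugates of $\mathfrak P/\bar{\mathfrak P}$, we see that every vector of $Y_\phi$ comes from a reflex norm supported above $p$.

Apply to \eqref{eq:alpha} the valuations at the conjugates of $\mathfrak P$. They kill $\zeta$, and $Y_1$ is saturated, so the vector of $\alpha_\xi\mathcal O_E$ lies in $\pi^{-1}(Y_1^6)$. By \eqref{eq:lattice}, the ideal $\alpha_\xi^4\mathcal O_E$ is a reflex norm.

\smallskip\noindent\emph{Step 5: conclusion.}
Identify $\Gamma$ with the embeddings indexing the first copy of $\Lambda$ in $\Lambda^d$, and consider the homomorphism
\[
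E^\times\to(\Lambda/Y)\otimes F'^\times\otimes\Z_{(3)},\qquad z\mapsto\sum_{x\in\Gamma}[x]\otimes x\big(N_{E/E'}(z/\bar z)\big).
\]
It comes from a morphism of tori over $F'$. This morphism kills every conjugate of $\Phi$, because $\pi(Y_\phi)\subseteq(Y^d)^6$. So the homomorphism is trivial on $T(\Q)$. By \eqref{eq:alpha} it sends $\alpha_\xi^4$ to $\xi\otimes\zeta^{8e}$. These images are distinct for distinct elements of $\Xi$, since $\Lambda/Y$ is free.

Lemma~\ref{lem:model} now applies with $h=\#\Xi$. As $w_E\le8g^2$, it gives a geometrically simple variety with
\[
\log_3[KH_\Phi:K]\ge\big(3^b/(2b+1)\big)^m-O(m),\qquad g=O\big(m\,3^{m(b+1)}\big).
\]
The theorem follows by taking first $b$ and then $m$ large.
\end{proof}

\section{Examples}

\begin{example}[A Jacobian of Mumford type]
The Jacobian $J$ of \cite[Example 10.2]{GL} is simple, with CM by an octic field $E$ of discriminant $7^4\cdot239^4$, and its endomorphism field is the sextic field $E^*$. The primes $2$, $3$ and $5$ are unramified in $E$, so $\mu(E)=\{\pm1\}$. Corollary~\ref{cor:main} gives $k(\varepsilon_J)=H_\Phi$. The equality $k(\varepsilon_J)=E^*$, found numerically in \cite{GL}, is thus equivalent to a statement about the class group of $E^*$ which does not involve the equation of the curve.
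\end{example}

\begin{example}[Unitary type]\label{ex:unitary}
Let $B$ have odd square-free dimension and geometric endomorphism algebra $\Q(i)$, acting with signature $(a,b)$. Let $B_0$ be an elliptic curve with CM by $\Q(i)$ and signature $(1,0)$. For $A=B\times B_0$ we have $n=\dim B$, $w=4$ and $F\subseteq K$. The lattice $X$ is generated by $f=(1,0;-a,-b)$ and its complex conjugate. By Corollary~\ref{cor:main},
\[
\kc=K(P_f,P_{\bar f}),\qquad P_f=\frac{\Omega_\sigma(B)}{\Omega_\sigma(B_0)^a\,\Omega_{\bar\sigma}(B_0)^b}.
\]
This applies in particular to the signature $(10,5)$. There $\SL_6$, acting by $\bigwedge^2$, is a possible derived monodromy group besides $\SL_{15}$, and we know of no proof of the Mumford--Tate conjecture.
\end{example}

\begin{example}[The remaining error term]\label{ex:ten}
Let $B$ be a tenfold whose geometric endomorphism algebra is an imaginary quadratic field, acting with signature $(6,4)$. Suppose that its derived monodromy group is a form of $\SL_5$ acting by $\bigwedge^2$. Let $B_0$ be an elliptic curve with CM by the same field and signature $(1,0)$. Work over a field $k$ over which $B\times B_0$ has connected monodromy, and let $A=B'\times B_0$, where $B'$ is a non-trivial quadratic twist of $B$. Here $\gcd(n,w)=2$.

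The element $\epsilon=(-1,1)\in E^\times$ satisfies $\detE\epsilon=1$, so $L=K_P=k$. In coordinates $(z,\bar z;u,\bar u)$ on $T_E$, consider the character $z^5u^{-3}\bar u^{-2}$. It is trivial on $C$, which has order $5$. Its square is $f\circ\detE$ with $f=(1,0;-6,-4)\in X$, so it is trivial on $T_{\tilde\Phi}$. Its value at $\epsilon$ is $-1$. Hence $[\kc:k]=2$.

Suppose in addition that $\MT(B)$ is the full group of unitary similitudes, contrary to the Mumford--Tate conjecture. Then $\epsilon\in\MT(A)$, so all Hodge classes on all powers of $A$ are defined over $k$, although $\kc\ne k$. The general statement in Remark~\ref{rem:open} would therefore rule out such a tenfold.
\end{example}

\end{document}
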